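\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\title[A short proof of the Selgrade decomposition]{A short proof of the Selgrade decomposition for linear semiflows on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gap}{\operatorname{Gap}}

\begin{document}

\begin{abstract}
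We give a short, self-contained proof of the theorems of Blumenthal and Latushkin on injective linear skew product semiflows over a chain transitive base: asymptotically compact attractors in the projective bundle correspond to exponentially separated splittings, and they form a single increasing sequence. Only textbook functional analysis is used, and the Banach space need not be separable.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec:intro}

The work of Sacker and Sell \cite{SS78} and of Selgrade \cite{Sel} in the 1970s produced two ways to split a finite-dimensional linear skew product flow into continuous invariant subbundles. The first compares growth rates with fixed real numbers. The second compares growth rates along each base orbit with one another, and its subbundles can be read off from the attractors of the induced flow on the projective bundle; see \cite{SZ} and \cite[Chapter 5]{CK}. For partial differential equations one needs versions of both in which the fiber is a Banach space and the operators cannot be inverted.

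For the Sacker--Sell theory, such versions are found in \cite{CL, SS94}. Selgrade's theory was extended by Blumenthal and Latushkin \cite{BL} to injective semiflows on separable Banach spaces. They showed that (1) the asymptotically compact attractors of the projectivized semiflow correspond to exponentially separated splittings, and (2) these attractors form one increasing sequence. Their proof of (1) develops a theory of repellers in spaces which are not locally compact, and obtains the complementary subbundle as a pointwise limit of graphs of linear maps. This limit is where separability enters. Their proof of (2) rests on volume estimates and on the Blumenthal--Morris characterization of exponential separation by Gelfand numbers \cite{BM}.

\medskip

This note proves (1) and (2) without those tools and without separability. Three observations account for the savings.

First, given two vectors in a fiber of the attractor, the backward orbit of one of them is infinitely often at least as large in norm as that of the other. This alone forces the fiber to be a linear subspace.

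Second, the separation estimate can be proved for the dual repeller as a mere set, before anything is known about its structure. It then suffices to split one vector at a time, which is a nearest point problem in finite dimensions. Linearity of the repeller follows from the estimate.

Third, the union of two attractors is an attractor, whereas the union of two subspaces is a subspace only if one contains the other. This gives (2) with no reference to exponential separation.

\medskip

The closest earlier work is \cite{BL}, which contains the only other proof of (1) and (2) known to us, and several of its ideas are kept here. The use of boundary points on projective lines and the transport of a fiber along a chain are taken from \cite[\S 4.1]{BL}, which in turn follows \cite{CK, SZ}. Pulling back transverse directions from the distant future, testing the attraction on a small perturbation of a vector in the attractor, and deducing continuity from separation are the ideas of \cite[\S 4.2, \S 4.3 and \S 4.4]{BL}, respectively. That finite unions of attractors are attractors is familiar from Conley's theory \cite{Con}. A different route to exponential separation in Banach spaces goes through invariant cones; see Lian and Wang \cite{LW}, Feng \cite{Feng} and their references. That route starts from cones of a given rank, while here the existence of a rank is part of what must be proved.

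No result from these works is assumed below. From functional analysis we need the uniform boundedness principle, the Hahn--Banach theorem, and the fact that a normed space with compact unit sphere has finite dimension.

\subsection{Statement of results}

\subsubsection*{Assumptions}
Throughout, $\phi$ is a continuous flow on a compact metric space $(B, d_B)$, and $(\Bc, |\cdot|)$ is a real Banach space. The flow is \emph{chain transitive} if, given $a, b \in B$ and $\epsilon, T > 0$, one can find points $b = b_0, b_1, \dots, b_n = a$ and times $t_i \geq T$ with $d_B(\phi^{t_i} b_i, b_{i+1}) < \epsilon$ for $0 \leq i < n$.

We consider a semiflow $\Phi$ on $\Vc = B \times \Bc$ under the hypotheses of \cite{BL}:
\begin{itemize}
\item[(H1)] $\Phi$ has the form $\Phi(t, b, v) = (\phi^t b, \Phi^t_b v)$ for $t \geq 0$;
\item[(H2)] each $\Phi^t_b : \Bc \to \Bc$ is linear, bounded and injective;
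\item[(H3)] $\Phi^t_b$ is norm continuous in $b$ when $t$ is fixed;
\item[(H4)] $\Phi^t_b v$ is continuous in $(t, b)$ when $v$ is fixed.
\end{itemize}
By (H4) and uniform boundedness, $|\Phi^t_b|$ is bounded on $[0, T] \times B$ for every $T$, and so $\Phi$ is jointly continuous.

The line through $v \neq 0$ is denoted by $\P v$. The projective bundle $\P\Vc = B \times \P\Bc$ carries the metric
\[
d\big((a, \P v), (b, \P w)\big) = \max\Big\{ d_B(a, b), \ \min_{\pm} \Big| \frac{v}{|v|} \pm \frac{w}{|w|} \Big| \Big\}
\]
and the continuous semiflow $\psi = \P\Phi$ given by $\psi^t(b, \P v) = (\phi^t b, \P \Phi^t_b v)$. For $\Ec \subset \Vc$, the fiber over $b$ is $\Ec_b = \{v : (b, v) \in \Ec\}$, and $\P\Ec = \{(b, \P v) : 0 \neq v \in \Ec_b\}$. For $\Ac \subset \P\Vc$, the set $\P^{-1}\Ac$ consists of the zero section and all $(b, v)$ with $(b, \P v) \in \Ac$.

\subsubsection*{Main results}
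The next two statements are the main theorems of \cite{BL}, with the separability hypothesis removed. Asymptotically compact attractors $\Ac$ and their dual repellers $\Ac^*$ are recalled in Definition \ref{defn:attractor}, and exponential separation in Definition \ref{defn:sep}.

\begin{thmA}\label{thm:equiv}
Suppose that $\phi$ is chain transitive and that (H1)--(H4) hold.
\begin{itemize}
\item[(a)] If $\Ac$ is an asymptotically compact attractor of $\P\Phi$, then $\Ec = \P^{-1}\Ac$ and $\Fc = \P^{-1}\Ac^*$ are continuous subbundles, $\Ec$ has constant finite dimension, and $\Vc = \Ec \oplus \Fc$ is an exponentially separated splitting.
\item[(b)] If $\Vc = \Ec \oplus \Fc$ is an exponentially separated splitting, with $\Ec$ of constant finite dimension, then $\P\Ec$ is an asymptotically compact attractor of $\P\Phi$ and its dual repeller is $\P\Fc$.
\end{itemize}
\end{thmA}

Hypothesis (H3) is used only for the continuity of $\Fc$ in (a), and there it cannot be omitted.

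\begin{ex}
Take the trivial flow on $B = [0,1]$, let $\Bc = C[0,1]$, and put
\[
\Phi^t_b g = g(b) \mathbf 1 + e^{-t} \big(g - g(b) \mathbf 1\big) \, .
\]
Then (H1), (H2) and (H4) hold, and $B \times \{\P \mathbf 1\}$ is an asymptotically compact attractor. The corresponding fibers $\Fc_b = \{g : g(b) = 0\}$ are at mutual gap $1$ in the sense of \S\ref{sec:banach}, so $\Fc$ is not continuous.
\end{ex}

The second theorem does not need (H3) at all.

\begin{thmA}\label{thm:finest}
Suppose that $\phi$ is chain transitive and that (H1), (H2) and (H4) hold. Then there is a finite or infinite sequence
\[
\emptyset = \Ac_0 \subsetneq \Ac_1 \subsetneq \Ac_2 \subsetneq \cdots \subset \P\Vc \, ,
\]
possibly reduced to $\Ac_0$, whose terms with $i \geq 1$ are exactly the asymptotically compact attractors of $\P\Phi$.
\end{thmA}

Together the theorems yield what is called in \cite{BL} the \emph{discrete Selgrade decomposition}.

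\begin{cor}\label{cor:decomp}
Under the hypotheses of Theorem \ref{thm:equiv}, each $\Vc_i = \P^{-1}(\Ac_i \cap \Ac_{i-1}^*)$, $i \geq 1$, is an invariant continuous subbundle of finite dimension, and $\P^{-1}\Ac_i = \Vc_1 \oplus \cdots \oplus \Vc_i$.
\end{cor}

\subsubsection*{Plan for the paper}
Definitions and elementary facts are collected in \S\ref{sec:attractors} (attractors) and \S\ref{sec:banach} (subbundles). Theorem \ref{thm:equiv}(a) is proved in \S\ref{sec:main}, and the remaining statements in \S\ref{sec:end}.

\section{Attractors for semiflows on metric spaces}\label{sec:attractors}

\subsubsection*{Setting for \S\ref{sec:attractors}}
Here $\psi$ is any continuous semiflow on a metric space $(X, d)$. For $A \subset X$ put $N_r(A) = \{x : d(x, A) < r\}$. If $A$ is compact, every open set containing $A$ contains some $N_r(A)$. We say that $A$ \emph{attracts} a set $U$ if, for each $r > 0$, we have $\psi^t U \subset N_r(A)$ for all large $t$. As usual, $\omega(U)$ is the set of cluster points of the sequences
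\begin{equation}\label{eq:sequences}
\psi^{t_n} x_n \, , \qquad x_n \in U \, , \quad t_n \to \infty \, .
\end{equation}
The terminology below is that of \cite{BL}, based on \cite{Hur}.

\begin{defn}\label{defn:attractor}
A \emph{preattractor} is a nonempty open set $U$ which contains the closure of $\bigcup_{t \geq T} \psi^t U$ for some $T > 0$. If moreover every sequence \eqref{eq:sequences} has a cluster point, then $A = \omega(U)$ is an \emph{asymptotically compact attractor}. The \emph{dual repeller} of $A$ is $A^* = \{x : \omega(x) \cap A = \emptyset\}$. We also put $\emptyset^* = X$.
\end{defn}

We need only the following standard reformulation (cf.\ \cite[\S 2]{BL}).

\begin{lem}\label{lem:attractor}
A set $A$ is an asymptotically compact attractor if and only if it is nonempty and compact, satisfies $\psi^t A = A$ for all $t \geq 0$, and attracts some open set $U \supset A$. For any such $U$,
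\begin{equation}\label{eq:dual}
A^* = \{x \in X : \psi^t x \notin U \text{ for all } t \geq 0\} \, .
\end{equation}
In particular, $A^*$ is closed and forward invariant.
\end{lem}

\begin{proof}
Let $U$ and $A = \omega(U) \subset U$ be as in Definition \ref{defn:attractor}. Every sequence \eqref{eq:sequences} clusters at a point of $A$, so $A$ is nonempty and attracts $U$. If $x = \lim \psi^{t_n} x_n \in A$, then $\psi^t x = \lim \psi^{t_n + t} x_n \in A$, and $x = \psi^t y$ for any cluster point $y \in A$ of $\psi^{t_n - t} x_n$. Thus $\psi^t A = A$. Every sequence in $A$ therefore has the form \eqref{eq:sequences}, so $A$ is compact.

Conversely, let $A$ and $U$ have the listed properties, and take any $r > 0$ with $N_r(A) \subset U$. Then $\psi^t N_r(A) \subset N_{r/2}(A)$ for large $t$, so $N_r(A)$ is a preattractor. The sequences \eqref{eq:sequences} approach the compact set $A$, so they have cluster points, all in $A$. Since $\psi^t A = A$, we get $\omega(N_r(A)) = A$.

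Finally, if $\omega(x)$ meets $A$, the orbit of $x$ enters the open set $U$. If the orbit enters $U$, it approaches the compact set $A$, and so $\omega(x)$ meets $A$. This proves \eqref{eq:dual}.
\end{proof}

\section{Preliminaries on subbundles}\label{sec:banach}

\noindent {\bf Notation.} For nonzero $v, w \in \Bc$, the triangle inequality gives
\begin{equation}\label{eq:normalize}
\Big| \frac{v}{|v|} - \frac{w}{|w|} \Big| \leq \frac{|v - w| + \big| |w| - |v| \big|}{|v|} \leq \frac{2 |v - w|}{|v|} \, .
\end{equation}
For subspaces $E, F \subset \Bc$, let $\Gap(E, F) = \sup\{\dist(u, F) : u \in E, \ |u| \leq 1\}$. When $E, F \neq \{0\}$, let $d_H(E, F)$ be the Hausdorff distance between their unit spheres. By \eqref{eq:normalize}, it lies between $\max\{\Gap(E, F), \Gap(F, E)\}$ and twice that number.

\subsection{Continuity and compactness}

A set $\Ec \subset \Vc$ is a \emph{continuous subbundle} if its fibers are closed subspaces and, for each $a \in B$, both $\Gap(\Ec_a, \Ec_b)$ and $\Gap(\Ec_b, \Ec_a)$ tend to $0$ as $b \to a$. For nonzero fibers this is continuity in $d_H$, as in \cite{BL}. We measure the inclination of a line to $\Ec$ by
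\[
\alpha_\Ec(b, \P v) = \frac{\dist(v, \Ec_b)}{|v|} \in [0, 1] \, .
\]

\begin{lem}\label{lem:alpha}
If $\Ec$ is a continuous subbundle, then $\alpha_\Ec$ is continuous, and so its zero set $\P\Ec$ is closed. If in addition the fibers have finite positive dimension, then $\P\Ec$ is compact and $d(x, \P\Ec) \leq 2 \alpha_\Ec(x)$ for all $x \in \P\Vc$.
\end{lem}

\begin{proof}
Only vectors of norm at most $2|v|$ matter in computing $\dist(v, E)$, so
\[
\dist(v, F) \leq \dist(v, E) + 2 |v| \Gap(E, F) \, .
\]
As $\dist(\cdot, E)$ is $1$-Lipschitz, continuity of $\alpha_\Ec$ follows. Now let the fibers have finite positive dimension. Given unit vectors $u_n \in \Ec_{b_n}$, pass to a subsequence with $b_n \to a$. Then $\dist(u_n, \Ec_a) \to 0$, so a further subsequence converges to a unit vector of $\Ec_a$. Hence $\P\Ec$ is compact. For the last claim, take the infimum in \eqref{eq:normalize} over $w \in \Ec_b \setminus \{0\}$.
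\end{proof}

\begin{lem}\label{lem:compact}
Suppose that the fibers of $\Ec \subset \Vc$ are linear subspaces and that $\P\Ec$ is nonempty and compact. Then the fibers are finite dimensional, and the following hold.
\begin{itemize}
\item[(a)] For each $a \in B$ there is $r > 0$ such that $\dim W \leq \dim \Ec_a$ for every subspace $W \subset \Bc$ with $\{a\} \times \P W \subset N_r(\P\Ec)$.
\item[(b)] If all fibers have the same dimension, then $\Ec$ is a continuous subbundle.
\end{itemize}
\end{lem}

\begin{proof}
The unit sphere of $\Ec_a$ is compact, so $\dim \Ec_a < \infty$. By Hahn--Banach there is a bounded projection $P$ of $\Bc$ onto $\Ec_a$. For each $\eta \in (0, \frac12]$ there is $r > 0$ such that
\[
|w - P w| \leq \eta |w| \qquad \text{whenever } (a, \P w) \in N_r(\P\Ec) \, .
\]
Indeed, if the $w_n$ are unit vectors with $d((a, \P w_n), \P\Ec) \to 0$, then by compactness a subsequence converges to a vector of $\Ec_a$, which $P$ fixes.

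Consequently $P$ is injective on any $W$ as in (a), which proves (a). In (b), if $d_B(a, b) < r$ we may take $W = \Ec_b$. Then $P$ maps $\Ec_b$ onto $\Ec_a$, and $|w - P w| \leq \eta |w| \leq 2 \eta |P w|$ for $w \in \Ec_b$. So both gaps between $\Ec_a$ and $\Ec_b$ are at most $2\eta$.
\end{proof}

\subsection{Exponential separation}

\begin{defn}\label{defn:sep}
Let $\Ec, \Fc$ be forward invariant continuous subbundles with $\Bc = \Ec_b \oplus \Fc_b$ for every $b$, where $\dim \Ec_b$ is finite, positive and constant. Put
\[
m_t(b) = \min\{|\Phi^t_b u| : u \in \Ec_b, \ |u| = 1\} > 0 \, .
\]
The splitting $\Vc = \Ec \oplus \Fc$ is \emph{exponentially separated} if, for some $K, \gamma > 0$,
\begin{equation}\label{eq:sep}
|\Phi^t_b f| \leq K e^{-\gamma t} \, m_t(b) \, |f| \qquad \text{for all } b \in B, \ f \in \Fc_b, \ t \geq 0 \, .
\end{equation}
\end{defn}

\section{From attractors to splittings}\label{sec:main}

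This section establishes part (a) of Theorem \ref{thm:equiv} in the following form.

\begin{prop}\label{prop:main}
Suppose that $\phi$ is chain transitive and that (H1), (H2) and (H4) hold. Given an asymptotically compact attractor $\Ac$ of $\psi = \P\Phi$, put $\Ec = \P^{-1}\Ac$ and $\Fc = \P^{-1}\Ac^*$. Then $\Ec$ and $\Fc$ are forward invariant, and:
\begin{enumerate}
\item $\Ec$ is a continuous subbundle of constant finite positive dimension;
\item the estimate \eqref{eq:sep} holds;
\item each $\Fc_b$ is a closed subspace complementary to $\Ec_b$;
\item if (H3) holds, then $\Fc$ is a continuous subbundle.
\end{enumerate}
\end{prop}

The four items are proved in this order in \S\S\ref{subsec:E}--\ref{subsec:cont}. By Lemma \ref{lem:attractor} and the invertibility of $\phi^t$, we have $\Phi^t_b \Ec_b = \Ec_{\phi^t b}$ and $\Phi^t_b \Fc_b \subset \Fc_{\phi^t b}$. Fix an open set $U \supset \Ac$ which $\Ac$ attracts, and $\rho \in (0, 1)$ with $N_{3\rho}(\Ac) \subset U$. By \eqref{eq:normalize},
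\begin{equation}\label{eq:perturb}
(b, \P(u + w)) \in U \qquad \text{whenever } 0 \neq u \in \Ec_b \text{ and } |w| \leq \rho |u| \, .
\end{equation}

\subsection{The attractor is a subbundle}\label{subsec:E}

\begin{lem}\label{lem:linear}
Each $\Ec_b$ is a linear subspace.
\end{lem}

\begin{proof}
Since $\Ec_b$ is closed under scalar multiplication, it suffices to show that it contains every plane $L$ spanned by two of its vectors. The set $Z = \{p \in \P L : (b, p) \in \Ac\}$ is closed in the circle $\P L$ and has at least two points. If $Z \neq \P L$, then a component of $\P L \setminus Z$ is an open arc with two distinct endpoints $\P u, \P w \in Z$.

For $n \in \N$, let $u_n, w_n \in \Ec_{\phi^{-n} b}$ be the preimages of $u, w$ under $\Phi^n_{\phi^{-n} b}$. Interchanging $u$ and $w$ if necessary, we have $|w_n| \leq |u_n|$ for infinitely many $n$. For these $n$ and any $|s| \leq \rho$, applying \eqref{eq:perturb} to $u_n + s w_n$ gives $(b, \P(u + s w)) \in \psi^n U$. As $\Ac$ is closed and attracts $U$, it follows that $\P(u + s w) \in Z$. So $\P u$ is an interior point of $Z$, a contradiction.
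\end{proof}

\begin{lem}\label{lem:dimension}
$\Ec$ is a continuous subbundle of constant finite positive dimension.
\end{lem}

\begin{proof}
Since $\Ac$ is nonempty and compact, Lemma \ref{lem:compact} reduces the claim to showing $\dim \Ec_b \leq \dim \Ec_a$ for all $a, b \in B$. Take $r \leq \rho$ as in Lemma \ref{lem:compact}(a), and $T_0 > 0$ such that $\psi^t U \subset N_{r/2}(\Ac)$ for $t \geq T_0$. Choose $b = b_0, \dots, b_n = a$ and $t_i \geq T_0$ with $d_B(\phi^{t_i} b_i, b_{i+1}) < r/2$. Then
\[
(b_i, \P v) \in N_r(\Ac) \quad \Longrightarrow \quad (b_{i+1}, \P \Phi^{t_i}_{b_i} v) \in N_r(\Ac) \, .
\]
Hence $W = \Phi^{t_{n-1}}_{b_{n-1}} \cdots \Phi^{t_0}_{b_0} \Ec_b$ satisfies $\{a\} \times \P W \subset N_r(\Ac)$. By injectivity, $\dim \Ec_b = \dim W \leq \dim \Ec_a$.
\end{proof}

\subsection{The separation estimate}\label{subsec:estimate}

Lemma \ref{lem:alpha} now applies to $\alpha = \alpha_\Ec$. It shows that $\{\alpha < \rho\} \subset U$, and that $\{\alpha < \rho^2/3\}$ is an open set containing $\Ac$. So we can fix $T > 0$ such that
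\begin{equation}\label{eq:cones}
\alpha \geq \rho \ \text{ outside } U \, , \qquad \alpha \leq \rho^2/3 \ \text{ on } \psi^t U \text{ for all } t \geq T \, .
\end{equation}
The next proof does not require $\Fc_b$ to be closed under addition.

\begin{lem}\label{lem:estimate}
The estimate \eqref{eq:sep} holds for some $K, \gamma > 0$.
\end{lem}

\begin{proof}
Define
\[
R(t) = \sup \bigg\{ \frac{|\Phi^t_b f|}{|\Phi^t_b u|} : b \in B, \ u \in \Ec_b, \ f \in \Fc_b, \ |f| \leq |u| = 1 \bigg\} \, .
\]
Take such $b, u, f$ with $f \neq 0$, and let $b', u', f'$ be their images at time $T$. We have $(b', \P f') \notin U$ by \eqref{eq:dual}, and $(b, \P(u + \rho f)) \in U$ by \eqref{eq:perturb}. Since $u' \in \Ec_{b'}$, the two halves of \eqref{eq:cones} give
\[
\rho^2 |f'| \leq \dist(\rho f', \Ec_{b'}) = \dist(u' + \rho f', \Ec_{b'}) \leq \frac{\rho^2}{3} \big( |u'| + |f'| \big) \, .
\]
Thus $R(T) \leq 1/2$.

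On $[0, T]$ the function $R$ is bounded by some $M \geq 1$, because $|\Phi^t_b|$ is bounded there and $|\Phi^t_b u| / |u|$ is positive and continuous on the compact set $[0, T] \times \Ac$. Forward invariance of $\Ec$ and $\Fc$ gives $R(s + t) \leq R(s) R(t)$. Therefore $R(t) \leq 2M \cdot 2^{-t/T}$ for all $t \geq 0$, which is \eqref{eq:sep}.
\end{proof}

\subsection{The dual repeller is a complement}\label{subsec:F}

\begin{lem}\label{lem:complement}
Each $\Fc_b$ is a closed subspace, and $\Bc = \Ec_b \oplus \Fc_b$. The projection $\pi_b$ onto $\Ec_b$ along $\Fc_b$ has norm at most $C = 1 + 1/\rho$.
\end{lem}

\begin{proof}
We first show that every coset $v + \Ec_b$ contains some $f \in \Fc_b$ with $|f| \leq |v|/\rho$. If $v \in \Ec_b$, take $f = 0$. Otherwise, for each $n \in \N$ choose $f_n \in v + \Ec_b$ so that $\Phi^n_b f_n$ is a point of least norm in the finite-dimensional affine space
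\[
\Phi^n_b (v + \Ec_b) = \Phi^n_b v + \Ec_{\phi^n b} \, .
\]
Then $f_n \neq 0$ and $\alpha(\psi^n(b, \P f_n)) = 1$. By the second half of \eqref{eq:cones},
\begin{equation}\label{eq:avoid}
\psi^s(b, \P f_n) \notin U \qquad \text{for } 0 \leq s \leq n - T \, .
\end{equation}
For $n \geq T$, the case $s = 0$ and the first half of \eqref{eq:cones} give
\[
\rho |f_n| \leq \dist(f_n, \Ec_b) = \dist(v, \Ec_b) \leq |v| \, .
\]
So a subsequence of $(f_n)$ converges in $v + \Ec_b$ to a vector $f$, necessarily nonzero, with $|f| \leq |v|/\rho$. As $U$ is open, \eqref{eq:avoid} passes to the limit for each fixed $s \geq 0$. Hence $f \in \Fc_b$ by \eqref{eq:dual}.

Now consider the linear subspace
\[
S = \{v \in \Bc : |\Phi^t_b v| / m_t(b) \to 0 \text{ as } t \to \infty\} \, .
\]
It meets $\Ec_b$ only in $0$, and it contains $\Fc_b$ by Lemma \ref{lem:estimate}. If $v \in S$ and $f$ is as above, then $v - f \in S \cap \Ec_b$, so $v = f$. Thus $\Fc_b = S$ is a linear complement of $\Ec_b$. It is closed because $\Ac^*$ is closed. Finally, for any $v \in \Bc$ we have $|\pi_b v| = |v - f| \leq C |v|$.
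\end{proof}

\subsection{Continuity of the complement}\label{subsec:cont}

\begin{lem}\label{lem:continuity}
If (H3) holds, then $\Fc$ is a continuous subbundle.
\end{lem}

\begin{proof}
Fix $t \geq 0$. The positive function $m_t$ is continuous on $B$, since
\[
|m_t(a) - m_t(b)| \leq |\Phi^t_a - \Phi^t_b| + |\Phi^t_a| \, d_H(\Ec_a, \Ec_b) \, .
\]
By invariance, $\Phi^t_b \pi_b = \pi_{\phi^t b} \Phi^t_b$. So for $a, b \in B$ and $f \in \Fc_a$ with $|f| \leq 1$,
\[
m_t(b) \dist(f, \Fc_b) \leq m_t(b) |\pi_b f| \leq |\Phi^t_b \pi_b f| \leq C |\Phi^t_b f| \leq C \big( |\Phi^t_b - \Phi^t_a| + K e^{-\gamma t} m_t(a) \big) \, .
\]
For any $c \in B$, it follows that
\[
\limsup_{(a, b) \to (c, c)} \Gap(\Fc_a, \Fc_b) \leq C K e^{-\gamma t} \, .
\]
Since $t$ is arbitrary, the left side is $0$. The choices $a = c$ and $b = c$ give the two limits required.
\end{proof}

Proposition \ref{prop:main}, and with it Theorem \ref{thm:equiv}(a), is now proved.

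\section{End of the proofs of Theorems \ref{thm:equiv} and \ref{thm:finest}}\label{sec:end}

\subsection{From splittings to attractors}

\begin{proof}[Proof of Theorem \ref{thm:equiv}(b)]
Injectivity and constant dimension give $\Phi^t_b \Ec_b = \Ec_{\phi^t b}$, so $\psi^t \P\Ec = \P\Ec$. By Lemma \ref{lem:alpha}, $\P\Ec$ is compact and $\P\Fc$ is closed. These sets are disjoint, so $\P\Fc$ misses $N_{2\rho}(\P\Ec)$ for some $\rho > 0$. The same lemma then gives $\alpha_\Ec \geq \rho$ on $\P\Fc$. Let $U = \{\alpha_\Ec < \rho/2\}$, an open set containing $\P\Ec$.

Given $x = (b, \P v)$, write $v = u + f$ with $u \in \Ec_b$ and $f \in \Fc_b$. If $u \neq 0$, then \eqref{eq:normalize} and \eqref{eq:sep} give
\begin{equation}\label{eq:attract}
d(\psi^t x, \P\Ec) \leq \frac{2 |\Phi^t_b f|}{|\Phi^t_b u|} \leq 2 K e^{-\gamma t} \frac{|f|}{|u|} \, .
\end{equation}
For $x \in U$ we have $\rho |f| \leq \dist(f, \Ec_b) = \dist(v, \Ec_b) < \rho |v| / 2$, whence $|f| < |v|/2 < |u|$. So $\P\Ec$ attracts $U$, and it is an asymptotically compact attractor by Lemma \ref{lem:attractor}.

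By \eqref{eq:attract}, every orbit starting outside $\P\Fc$ enters $U$. On the other hand, $\P\Fc$ is forward invariant and misses $U$. Hence $(\P\Ec)^* = \P\Fc$ by \eqref{eq:dual}.
\end{proof}

\subsection{The attractors are nested}

\begin{proof}[Proof of Theorem \ref{thm:finest}]
Let $\Ac, \Ac'$ be asymptotically compact attractors. By Lemma \ref{lem:dimension}, $\Ec = \P^{-1}\Ac$ and $\Ec' = \P^{-1}\Ac'$ have constant finite positive dimensions, say $\dim \Ec \leq \dim \Ec'$. The conditions of Lemma \ref{lem:attractor} are preserved under finite unions, so $\Ac \cup \Ac'$ is also an asymptotically compact attractor. By Lemma \ref{lem:linear}, $\Ec_b \cup \Ec'_b$ is a linear subspace for each $b$. Hence one of $\Ec_b, \Ec'_b$ contains the other, and comparing dimensions gives $\Ec_b \subset \Ec'_b$.

Thus $\Ac \subset \Ac'$, with equality if the dimensions agree. Listing the attractors in order of dimension produces the required sequence.
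\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decomp}]
Put $\Ec^i = \P^{-1}\Ac_i$ and $\Fc^i = \P^{-1}\Ac_i^*$, so that $\Vc_i = \Ec^i \cap \Fc^{i-1}$. From $\Ec^{i-1} \subset \Ec^i$ and $\Vc = \Ec^{i-1} \oplus \Fc^{i-1}$ we get $\Ec^i = \Ec^{i-1} \oplus \Vc_i$. This gives the direct sum and shows that $\Vc_i$ has constant finite positive dimension. It is forward invariant, hence invariant by injectivity. Since $\P\Vc_i = \Ac_i \cap \Ac_{i-1}^*$ is compact, $\Vc_i$ is continuous by Lemma \ref{lem:compact}(b).
\end{proof}

\end{document}
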